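\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\w}{\omega}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{On the local monodromy of $A$--hypergeometric functions:\\ a proof without series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fern\'andez-Fern\'andez's formula for the characteristic polynomial of the monodromy of $A$--hypergeometric functions around a coordinate hyperplane. Suitably rescaled derivatives of a solution satisfy an almost diagonal first order system, and the eigenvalues are read off its diagonal. No solution has to be constructed, and all nonresonant parameters are treated at once, whether the system is regular or irregular.
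\end{abstract}

\section{Introduction}

The $A$--hypergeometric systems go back to Gel'fand, Graev, Kapranov and Zelevinsky (see \cite{GKZ}) and, in the irregular case, to Adolphson \cite{Ado}. Let $A=(a_1\cdots a_n)\in\Z^{d\times n}$ satisfy $\Z A=\Z^d$ and let $\beta\in\C^d$. The solutions of the $A$--hypergeometric $D$--module $M_A(\beta)$ are the holomorphic functions $\varphi(x_1,\ldots,x_n)$ such that
\begin{equation}\label{system}
\partial^m\varphi=\partial^{m'}\varphi\quad(m,m'\in\N^n,\ Am=Am'),
\qquad \sum_{j=1}^n a_j\,x_j\partial_j\varphi=\beta\varphi .
\end{equation}
The parameter $\beta$ is \emph{nonresonant} if $\beta\notin\Z^d+\C F$ for every facet $F$ of the cone $\pos(A)=\sum_j\R_{\geq0}a_j$ (see \cite{GKZ2}, \cite{AET}). Equivalently, $\langle\rho,\beta\rangle\notin\Z$ for the primitive inner normal $\rho$ of every facet.

For nonresonant $\beta$, the characteristic polynomial of the monodromy around $x_n=\infty$ was computed by Takeuchi \cite{Tak} in the regular case and by Ando, Esterov and Takeuchi \cite{AET} in general. Fern\'andez-Fern\'andez \cite[Theorem 4.2]{Fer} found the formula around $x_n=0$. Her proof has three main ingredients. The first is a basis of convergent $\Gamma$--series solutions, which is available for very generic $\beta$ \cite{GKZ}, \cite{OT}. The second is a description of the triangulations for which the domain of these series reaches $x_n=0$. The third, needed for the remaining parameters, is the holomorphic dependence of the monodromy on $\beta$, which is extracted in \cite[Section 3]{AET} from the proofs in \cite{Ado}.

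In this note we prove the same theorem without any of the three. They are replaced by an estimate on finitely many derivatives of an arbitrary solution, which is linear algebra applied to (\ref{system}). From the theory of $M_A(\beta)$ we quote only Adolphson's theorem on the singular locus and the rank, on which the earlier proof also rests.

Several ideas are borrowed. The subdivision $T_0$, the use of a triangulation refining it and the final count of residue classes come from \cite{Fer}. Derivatives are indexed by lattice points as in \cite{Ado} and \cite{BH}. Translating a triangulated cone so that its walls contain no lattice point is the irrational decomposition of Beck and Sottile \cite{BS}; shifted lattices also appear in Horja's work on hypergeometric systems \cite{Hor}. Our rescaling is in the spirit of the Gr\"obner deformations of \cite{SST}, which are combined with series in \cite{HNT} to find bases of Pfaffian systems for generic parameters.

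In Section \ref{Sec2} we choose a triangulation and a family of loops. Section \ref{Sec3} contains the estimate (Proposition \ref{key}), and in Section \ref{Sec4} we deduce the formula (Theorem \ref{main}).

\section{On a regular triangulation and a family of loops}\label{Sec2}

We identify $\tau\subseteq\{1,\ldots,n\}$ with the corresponding set of columns. Let $\pos(\tau)$ be the cone they generate, let $\Delta_\tau$ be the convex hull of these columns and the origin, and let $\vol(\tau)$ be $d!$ times the Euclidean volume of $\Delta_\tau$. Write $\mathscr S_A$ for the singular locus of $M_A(\beta)$.

\begin{theorem}[{\cite[Lemma 3.3 and Corollary 5.20]{Ado}; see also \cite[Section 1]{AET}}]\label{adolphson}
The set $\mathscr S_A$ is disjoint from the nonempty Zariski open set $\Omega$ of those $x\in\C^n$ such that, for every face $F$ of $\Delta_A$ with $0\notin F$, the Laurent polynomial $\sum_{a_j\in F}x_jt^{a_j}$ has no critical point in $(\C^*)^d$. If $\beta$ is nonresonant, the local system of solutions on $\C^n\setminus\mathscr S_A$ has rank $\vol(A)$.
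\end{theorem}

Since $\Omega$ is stable under multiplication by nonzero scalars, we can fix a homogeneous polynomial $g$, not divisible by $x_n$, with $\mathscr S_A\subseteq\{x_ng=0\}$.

Let $Z\subseteq\{g=0\}$ be the closure of $\mathscr S_A\setminus\{x_n=0\}$. A \emph{small loop} around $x_n=0$ is the positively oriented boundary of a disc $\{c\}\times\{|x_n|\leq r\}$ that misses $Z$. Any two small loops are freely homotopic in $\C^n\setminus\mathscr S_A$: shrink the discs and move their centres along a path in the connected set $\{x_n=0\}\setminus Z$. Hence their monodromies have the same characteristic polynomial, which we denote by $\lambda_0(z)$.

For $\w\in\R^n_{>0}$, the (maximal) \emph{cells} of the regular subdivision $T_\w$ are the sets $\tau$ that span $\R^d$ and admit a linear form $\ell_\tau$ with
\begin{equation}\label{cell}
\ell_\tau(a_j)=\w_j\ \text{ for } j\in\tau,\qquad \ell_\tau(a_j)<\w_j\ \text{ for } j\notin\tau .
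\end{equation}
We use two basic properties (see \cite{DRS}). The cones over the cells cover $\pos(A)$ and have disjoint interiors. If $\w'$ is close to $\w$, then $T_{\w'}$ refines $T_\w$, that is, each of its cells is contained in a cell of $T_\w$.

The cells of $\Gamma_A:=T_{(1,\ldots,1)}$ are the facets of $\Delta_A$ that miss the origin. Following \cite{Fer}, fix a sufficiently small $\varepsilon>0$ and put $\w_0=(1,\ldots,1,1+\varepsilon)$ and $T_0=T_{\w_0}$. Now choose $\w$ close to $\w_0$ with $\Q$--linearly independent coordinates, and put $T=T_\w$. By (\ref{cell}), a rational relation among the columns of a cell $\sigma\in T$ would give one among the $\w_j$, so $\sigma$ is a basis of $\R^d$. Since $T$ refines $T_0$ and $T_0$ refines $\Gamma_A$, we have
\begin{equation}\label{volumes}
\Delta_\sigma=\Delta_A\cap\pos(\sigma),\qquad
\vol(A)=\sum_{\sigma\in T}\vol(\sigma),\qquad
\vol(\tau)=\sum_{\sigma\in T,\ \sigma\subseteq\tau}\vol(\sigma)
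\end{equation}
for $\sigma\in T$ and $\tau\in T_0$. For $\delta>0$ consider the real torus $X_\delta$ parametrized by
$$x(\theta)=(\delta^{\w_1}e^{2\pi i\theta_1},\ldots,\delta^{\w_n}e^{2\pi i\theta_n}),\qquad\theta\in[0,1]^n,$$
and the loop $\gamma_\delta$ in it given by $\theta_1=\cdots=\theta_{n-1}=0$.

\begin{lemma}\label{loop}
If $\w$ is close enough to $\w_0$, then for all small $\delta$ the torus $X_\delta$ misses $\mathscr S_A$ and $\gamma_\delta$ is a small loop.
\end{lemma}

\begin{proof}
As $g$ is homogeneous, its monomials of least $\w_0$--weight are those without $x_n$. For $\w$ near $\w_0$, the unique monomial of least $\w$--weight is one of them. When $\delta\to0$ it dominates all the others on the set where $|x_j|=\delta^{\w_j}$ for $j<n$ and $|x_n|\leq\delta^{\w_n}$. So $g$ has no zero there.
\end{proof}

We fix such an $\w$. From now on only $\delta$ varies.

\section{Derivatives of the solutions of $M_A(\beta)$}\label{Sec3}

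Let $\varphi$ be a germ of a solution. For $u=Am$ with $m\in\N^n$, the derivative $\varphi_u:=\partial^m\varphi$ depends only on $u\in\N A$. Differentiating (\ref{system}) gives
\begin{equation}\label{euler}
\partial_j\varphi_u=\varphi_{u+a_j},\qquad \sum_{j=1}^n a_j\,x_j\partial_j\varphi_u=(\beta-u)\varphi_u .
\end{equation}
The next two lemmas are essentially known. The second is due to Dwork, and we follow the argument given for homogeneous $A$ in \cite[Section 2]{Beu}.

\begin{lemma}\label{shift}
There is $\xi\in\R^d$ such that $L:=\Z^d\cap(\xi+\pos(A))$ is contained in $\N A$ and no cone $\xi+\pos(\sigma)$, $\sigma\in T$, has a lattice point on its boundary.
\end{lemma}

\begin{proof}
Write each of the finitely many lattice points of $A[0,1]^n$ as $Am$ with $m\in\Z^n$, and let $N\in\N$ bound all the $|m_j|$. If $t\in[N,\infty)^n$ and $At\in\Z^d$, then $At=A(\lfloor t\rfloor+m)\in\N A$ for one of these $m$. Thus every $\xi\in A[N,\infty)^n$ has the first property. The second excludes only countably many hyperplanes.
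\end{proof}

\begin{lemma}\label{dwork}
If $\beta$ is nonresonant and $\varphi_b=0$ for some $b\in\N A$, then $\varphi=0$.
\end{lemma}

\begin{proof}
Pair (\ref{euler}) with the primitive inner normal $\rho$ of a facet of $\pos(A)$. Since $\langle\rho,\beta-u\rangle\neq0$, this writes $\varphi_u$ as a $\C[x]$--linear combination of the $\varphi_{u+a_j}$ with $\langle\rho,a_j\rangle\geq1$. Repeating this for each facet in turn, we write $\varphi$ as a combination of derivatives $\varphi_u$ with $\langle\rho,u\rangle\geq\langle\rho,b+\xi\rangle$ for all $\rho$. For these $u$ we have $u-b\in L\subseteq\N A$, so $\varphi_u$ is a derivative of $\varphi_b$ and vanishes.
\end{proof}

By Lemma \ref{shift}, each $u\in L$ has a unique expression
$$u=\xi+\sum_{k\in\sigma}t_ka_k\qquad\text{with }\sigma=\sigma(u)\in T\text{ and all }t_k>0 .$$
Let $B\subseteq L$ be the set of points with all $t_k\leq1$. Its part $B_\sigma=\{b\in B:\sigma(b)=\sigma\}$ consists of the lattice points of a half-open parallelepiped, which form a system of representatives of $\Z^d/\Z\sigma$. Hence $|B_\sigma|=\vol(\sigma)$ and $|B|=\vol(A)$.

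Define the weight of $u\in L$ by $\nu(u)=\sum_k t_k\w_k=\ell_{\sigma(u)}(u-\xi)$. Then
\begin{equation}\label{convex}
\nu(u+a_j)\leq\nu(u)+\w_j,\quad\text{with equality if and only if } j\in\sigma(u).
\end{equation}
Indeed, equality is clear for $j\in\sigma(u)$. Otherwise put $\sigma'=\sigma(u+a_j)$ and apply (\ref{cell}) to $\nu(u+a_j)=\sum_kt_k\ell_{\sigma'}(a_k)+\ell_{\sigma'}(a_j)$. The inequality is strict because $\sigma'$ cannot contain all $d+1$ elements of $\sigma(u)\cup\{j\}$.

Finally, let $v^u\in\C^n$ be the vector supported on $\sigma(u)$ with $Av^u=\beta-u$, and set
$$y_u=\delta^{\nu(u)}\varphi_u,\qquad Y=(y_b)_{b\in B}.$$
We use the maximum norm. The symbols $o(1)$ and $O(1)$ refer to $\delta\to0$, and are uniform in the point of $X_\delta$ and in the solution $\varphi$.

\begin{prop}\label{key}
At every point of $X_\delta$ and for every germ $\varphi$ of a solution there,
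$$|x_j\partial_jy_b-v^b_jy_b|\leq o(1)\,\|Y\|\qquad(b\in B,\ 1\leq j\leq n).$$
\end{prop}

\begin{proof}
By (\ref{volumes}), the finite set $L_r=\Z^d\cap(\xi+r\Delta_A)$ consists of the points of $L$ with $\sum t_k\leq r$. Thus $B\subseteq L_d$. Also $L_d+a_j\subseteq L_{d+1}$ for all $j$, since $\Delta_A$ is convex. Let $K$ be the largest of the numbers $|y_u|$, $u\in L_{d+1}$, at the given point.

Take $u\in L_d$. On $X_\delta$ we have
\begin{equation}\label{step}
|x_j\partial_jy_u|=\delta^{\,\nu(u)+\w_j-\nu(u+a_j)}\,|y_{u+a_j}| .
\end{equation}
By (\ref{euler}), the vector $(x_j\partial_jy_u-v^u_jy_u)_j$ lies in $\ker A$. Its coordinates outside $\sigma(u)$ are $o(1)K$ by (\ref{convex}) and (\ref{step}). They determine the other coordinates linearly, because $\sigma(u)$ is a basis. Therefore
\begin{equation}\label{almost}
|x_j\partial_jy_u-v^u_jy_u|\leq o(1)K\qquad(u\in L_d,\ 1\leq j\leq n).
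\end{equation}

It remains to show that $K\leq O(1)\|Y\|$. If $u\in L_{d+1}\setminus B$, then some $t_k>1$. So $u'=u-a_k$ lies in $L_d$ and $k\in\sigma(u')=\sigma(u)$. Now (\ref{convex}), (\ref{step}) and (\ref{almost}) give
$$|y_u|=|x_k\partial_ky_{u'}|\leq O(1)|y_{u'}|+o(1)K .$$
After at most $d$ such steps we arrive in $B$. Hence $K\leq O(1)\|Y\|+o(1)K$, and the last term can be absorbed into the left side.
\end{proof}

\section{Computation of the local monodromy}\label{Sec4}

Let $\Sigma$ be the set of cells of $T_0$ that contain $n$. Each $\tau\in\Sigma$ lies in a cell $F\in\Gamma_A$, and the form $\ell_\tau-\ell_F$ vanishes on $\tau\setminus\{n\}$ and equals $\varepsilon$ at $a_n$. So $\tau\setminus\{n\}$ spans a hyperplane, and $\Delta_\tau$ is a pyramid with apex $a_n$. Let $\rho(\tau)\in\Z^d$ be the primitive inner normal of its base, and let $h(\tau)=\langle\rho(\tau),a_n\rangle>0$.

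\begin{theorem}[{\cite[Theorem 4.2]{Fer}}]\label{main}
For every nonresonant $\beta\in\C^d$, the monodromy of the solutions of $M_A(\beta)$ along a small loop around $x_n=0$ has characteristic polynomial
$$\lambda_0(z)=(z-1)^{\vol(A)-\sum_{\tau\in\Sigma}\vol(\tau)}\prod_{\tau\in\Sigma}\bigl(z^{h(\tau)}-e^{2\pi i\langle\rho(\tau),\beta\rangle}\bigr)^{\vol(\tau)/h(\tau)} .$$
\end{theorem}

\begin{proof}
Let $\delta$ be small and let $V$ be the space of germs of solutions at $x(0)\in X_\delta$. Continue $\varphi\in V$ along $x(\theta)$, $\theta\in[0,1]^n$, and put
$$W(\theta)=\bigl(e^{-2\pi i\langle v^b,\theta\rangle}\,y_b(x(\theta))\bigr)_{b\in B}.$$
The exponential factors do not depend on $\delta$, so Proposition \ref{key} says that $\|\partial W/\partial\theta_j\|\leq o(1)\|W\|$ for all $j$. Gr\"onwall's inequality on the segment from $0$ to $\theta$ yields
\begin{equation}\label{gronwall}
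\|W(\theta)-W(0)\|\leq o(1)\,\|W(0)\|\qquad(\theta\in[0,1]^n).
\end{equation}

If $W(0)=0$, then $\varphi_b(x(\theta))=0$ for all $b\in B$ and all $\theta\in[0,1]^n$. This function is holomorphic in $\theta$, so $\varphi_b=0$, and $\varphi=0$ by Lemma \ref{dwork}. As $\dim V=\vol(A)=|B|$, the map $\varphi\mapsto W(0)=Y(x(0))$ is an isomorphism $V\to\C^B$. In these coordinates, (\ref{gronwall}) at $\theta=(0,\ldots,0,1)$ says that the monodromy along $\gamma_\delta$ has matrix
$$\diag\bigl(e^{2\pi iv^b_n}\bigr)_{b\in B}+o(1).$$
By Lemma \ref{loop}, its characteristic polynomial is $\lambda_0$ for all small $\delta$. Letting $\delta\to0$, we obtain
$$\lambda_0(z)=\prod_{\sigma\in T}\ \prod_{b\in B_\sigma}\bigl(z-e^{2\pi iv^b_n}\bigr).$$

We collect the factors as in \cite{Fer}. Let $\tau$ be the cell of $T_0$ containing $\sigma$. If $\tau\notin\Sigma$, then $v^b_n=0$ for $b\in B_\sigma$, and $\sigma$ contributes $(z-1)^{\vol(\sigma)}$. If $\tau\in\Sigma$, write $\rho=\rho(\tau)$ and $h=h(\tau)$. Pairing $Av^b=\beta-b$ with $\rho$ gives $hv^b_n=\langle\rho,\beta\rangle-\langle\rho,b\rangle$. Since $\rho$ induces a surjection $\Z^d/\Z\sigma\to\Z/h\Z$, the integers $\langle\rho,b\rangle$, $b\in B_\sigma$, meet each class modulo $h$ exactly $\vol(\sigma)/h$ times. So $\sigma$ contributes $(z^h-e^{2\pi i\langle\rho,\beta\rangle})^{\vol(\sigma)/h}$. Adding the exponents by (\ref{volumes}) gives the formula.
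\end{proof}

\begin{remark}
As in \cite[Remark 4.5]{Fer}, changing the sign of $\varepsilon$ gives the monodromy at infinity. The dominant monomial in Lemma \ref{loop} then has the highest degree in $x_n$, so it dominates for all $|x_n|\geq\delta^{\w_n}$. Thus $\gamma_\delta$ encloses every singular point of its line. The rest of the argument is unchanged and gives the formula of \cite{AET}.
\end{remark}

\begin{example}
Let $A=(1\ \ 2)$ and $\beta\notin\Z$. The only cell of $T=T_0$ is $\{2\}$. We can take $\xi=-1/2$, so that $B=\{0,1\}$. With $s=\delta^{\w_2/2}$, the equations (\ref{euler}) give
$$x_2\partial_2Y=\begin{pmatrix}\dfrac{\beta}{2}&-\dfrac{x_1}{2s}\\[3mm]-\dfrac{\beta x_1s}{4x_2}&\ \dfrac{\beta-1}{2}+\dfrac{x_1^2}{4x_2}\end{pmatrix}Y .$$
For fixed $x_1\neq0$ this system is irregular at $x_2=0$. On $X_\delta$, however, $|x_2|=s^2$ and $|x_1|/s\to0$, so the matrix tends to $\diag(\beta/2,(\beta-1)/2)$. Hence $\lambda_0(z)=z^2-e^{2\pi i\beta}$.
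\end{example}

\end{document}
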